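\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamic Games with Asymmetric Information:\\
A Short Proof of the Sequential Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ouyang, Tavafoghi and Teneketzis proved that, in a finite stochastic game with private Markovian states, every solution of a dynamic program over common beliefs is a common information based perfect Bayesian equilibrium (CIB-PBE). We give a short, self-contained proof of this theorem in its original generality. We write Bayes' rule for a single subsystem with its denominator cleared. In this form the rule remains true at updates of probability zero, so it can be iterated from any history. One product formula then gives consistency of the beliefs, and one telescoping sum gives sequential rationality. The proof uses no Markov decision theory, no closedness property of best responses, no one-shot deviation principle and no induction on continuation utilities.
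\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection*{Background and Motivation}

In many networked and economic systems, several self-interested agents act on one dynamic system, and each sees a part of the state that is hidden from the rest. A perfect Bayesian equilibrium (PBE) of such a game specifies strategies and beliefs together. The strategies must be optimal after every history given the beliefs, and the beliefs must follow from the strategies by Bayes' rule \cite{FT}. When actions reveal private states, neither of the two can be computed first.

Ouyang, Tavafoghi and Teneketzis \cite{OTT} showed that this fixed point problem can be split over time. They built on the common information approach of \cite{NMT}, and on its use in \cite{NGLB} for games whose beliefs do not depend on the strategies. Their main theorem \cite[Theorem~1]{OTT} says that every solution of a certain dynamic program is a \textit{common information based perfect Bayesian equilibrium} (CIB-PBE). That theorem is the subject of this paper.

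The proofs closest to ours are those of \cite{OTT,VSA,Vasal}. The authors of \cite{OTT} use four lemmas. They derive the evolution of the signaling-free beliefs, construct consistent beliefs on state trajectories, prove conditional independence under deviations, and reduce the best response problem to a Markov decision process (MDP) in order to show that CIB strategies are closed under best responses. They then compare two families of value functions. The reduction to a closedness property is used again for games with hidden actions in \cite{OTT23}.

The authors of \cite{VSA} independently obtained a decomposition for the model with no public state and no noisy observations, and with one prescribed update after actions of probability zero. Their method is a backward induction on continuation utilities. As presented in \cite{Vasal} for static correlated types, it rests on three lemmas: optimality against one-step deviations, invariance of the continuation utility when the belief is advanced by one step, and equality of the value function with the equilibrium utility. It is also noted in \cite{Vasal} that one could appeal to the one-shot deviation principle \cite{HJS,Perea}. That route relies on a further theorem, and one must still verify its hypothesis on beliefs and identify the value functions with continuation utilities.

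\subsection*{Signaling and Deviations}

The dynamic program lets each agent evaluate his actions under the common belief about the other agents' states. One has to show that this belief stays correct for an agent who deviates in an arbitrary history-dependent way, starting from a history that may itself have probability zero. Bayes' rule, written as a quotient, fails at such histories. We write it instead as
\[
\text{prior}\times\text{likelihood}=\text{constant}\times\text{posterior}.
\]
If the constant is zero, then so is the left side, and the equation holds for whichever posterior the equilibrium prescribes. Hence the equation can be applied repeatedly, to each of the other agents separately, with no case distinction.

\subsection*{Contribution}

We prove \cite[Theorem~1]{OTT} from one lemma about a single subsystem. The proof allows a public state, noisy observations, zero transition probabilities, every consistent off-equilibrium update rule, and all behavioral deviations. It has two parts: (1) a product formula, which gives both the consistency of the beliefs and their validity after deviations; (2) a telescoping sum, which shows in one step that the value function is attained and cannot be exceeded.

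The ingredients are classical, and our contribution is the way they are combined. The recursion in Lemma~\ref{lm:lift} is, up to an immaterial choice, the one used to prove \cite[Lemma~2]{OTT}. Unnormalized filters, and the cancellation of a controller's own policy from his posterior, are standard in stochastic control \cite{KV}. Conditional independence of subsystems with shared actions appears in \cite{Mahajan}. The telescoping sum is the usual verification argument of dynamic programming, known in reinforcement learning as the performance difference lemma \cite{KL}. No result of these works is assumed below.

\subsection*{Organization}

Sections~\ref{sec:model} and~\ref{sec:solution} restate the model and the solution concept of \cite{OTT}. Section~\ref{sec:cib} states the lemma and the theorem, and compares the argument with the original one. Section~\ref{sec:conclusion} concludes. The Appendix contains both proofs.

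\subsection*{Notation}

Capital letters are random variables and small letters are their values. A subscript is a time and a superscript is an agent. We write $x_{1:t}=(x_1,\dots,x_t)$, $x_t=(x^1_t,\dots,x^N_t)$ and $x^{-n}_t=(x^k_t)_{k\ne n}$. The set of distributions on a finite set $\mathcal X$ is $\Delta(\mathcal X)$, and $\supp$ denotes the support. An empty product equals one.

\section{System Model}
\label{sec:model}

Agents $n=1,\dots,N$ act at times $t=1,\dots,T$. All state, action and observation sets are finite. At time $t$ there is a public state $C_t$, and agent $n$ privately observes a local state $X^n_t\in\mathcal X^n_t$. The variables $C_1,X^1_1,\dots,X^N_1$ are independent. The agents choose actions $A^n_t\in\mathcal A^n_t$ simultaneously, and agent $n$ earns $\phi^n_t(C_t,X_t,A_t)$. Given the past and the action profile $a_t$, the next public state, the next local states and the observations $Y^1_t,\dots,Y^N_t$ are drawn independently from the kernels
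\[
p^c_t(c_{t+1};c_t,a_t),\qquad p^k_t(x^k_{t+1};x^k_t,a_t),\qquad q^k_t(y^k_t;x^k_t,a_t),\qquad k=1,\dots,N.
\]
(In \cite{OTT} these kernels come from equations driven by independent noises.) Actions and observations are public, so the common history and the history of agent $n$ are
\[
H^c_t=(C_{1:t},A_{1:t-1},Y_{1:t-1}),\qquad H^n_t=(X^n_{1:t},H^c_t).
\]

A history is \textit{possible} if it has positive probability when its actions $a_{1:t-1}$ are applied in open loop. Throughout, ``history'' means possible history. Such a history may have probability zero in equilibrium. A behavioral strategy $g^n$ assigns a distribution $g^n_t(h^n_t)\in\Delta(\mathcal A^n_t)$ to every history of agent $n$.

Given $h^c_t$, we call a trajectory $x^k_{1:t}$ \textit{feasible} if the weight
\begin{equation}
w^k_t(x^k_{1:t}):=\mathbb P(X^k_1=x^k_1)\prod_{r=1}^{t-1}q^k_r(y^k_r;x^k_r,a_r)\,p^k_r(x^k_{r+1};x^k_r,a_r)
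\label{eq:w}
\end{equation}
is positive. In open loop, $(x_{1:t},y_{1:t-1})$ has probability $\prod_k w^k_t(x^k_{1:t})$. Therefore,
\begin{equation}
\begin{gathered}
\text{in open loop, given $y_{1:t-1}$, the trajectories $X^k_{1:t}$ are independent,}\\
\text{and the law of $X^k_{1:t}$ is proportional to $w^k_t$.}
\end{gathered}
\label{eq:open}
\end{equation}

\section{Solution Concept}
\label{sec:solution}

A \textit{belief system} $\mu$ assigns to each history $h^n_t$ a distribution $\mu^n_t(h^n_t)$ of $X_{1:t}$. The \textit{signaling-free belief} $\hat\mu^n_t(h^n_t)$ is the open-loop law of $X_{1:t}$ given $y_{1:t-1}$ and $x^n_{1:t}$. By \eqref{eq:open}, its support consists of all profiles of feasible trajectories whose $n$th component is the one recorded in $h^n_t$.

Fix a pair $(g,\mu)$, a history $h^n_t$ and a behavioral strategy $\sigma$ of agent $n$. Let $\mathbb P^\sigma$ be the law obtained by drawing $X_{1:t}$ from $\mu^n_t(h^n_t)$ and running the system from time $t$ under $(\sigma,g^{-n})$. The continuation utility of agent $n$ is
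\[
U^n_t(\sigma\mid h^n_t):=\mathbb E^\sigma\Big[\sum_{s=t}^T\phi^n_s(C_s,X_s,A_s)\Big].
\]

\begin{definition}[Sequential Rationality]
The pair $(g,\mu)$ is sequentially rational if $U^n_t(g^n\mid h^n_t)\ge U^n_t(\sigma\mid h^n_t)$ for all $n$, $t$, $h^n_t$ and $\sigma$.
\end{definition}

\begin{definition}[Consistency]
\label{def:cons}
Given $h^n_t$ and $a^n_t$, consider the one-step law
\begin{align}
\mathbb P(x_{1:t+1},y_t,a_t\mid h^n_t,a^n_t):={}&\mu^n_t(h^n_t)(x_{1:t})\prod_{k\ne n}g^k_t(x^k_{1:t},h^c_t)(a^k_t)\nonumber\\
&\times\prod_{k}q^k_t(y^k_t;x^k_t,a_t)\,p^k_t(x^k_{t+1};x^k_t,a_t).
\label{eq:onestep}
\end{align}
The pair $(g,\mu)$ is consistent if the following hold at every history $h^n_{t+1}=(h^n_t,a_t,y_t,c_{t+1},x^n_{t+1})$.
\begin{enumerate}
\item[(i)] If $\mathbb P(y_t,a_t\mid h^n_t,a^n_t)>0$, then $\mu^n_{t+1}(h^n_{t+1})$ is the conditional law of $X_{1:t+1}$ given $(x^n_{t+1},y_t,a_t)$ under \eqref{eq:onestep}.
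\item[(ii)] Otherwise, $\supp\mu^n_{t+1}(h^n_{t+1})\subseteq\supp\hat\mu^n_{t+1}(h^n_{t+1})$.
\end{enumerate}
\end{definition}

\begin{definition}[Perfect Bayesian Equilibrium]
A PBE is a consistent and sequentially rational pair $(g,\mu)$.
\end{definition}

\section{Common Information Based Equilibria and Sequential Decomposition}
\label{sec:cib}

\subsection{Preliminaries}

Let $\hat\pi^k_t$ be the open-loop law of $X^k_t$ given $y_{1:t-1}$. By \eqref{eq:open}, it is proportional to the last marginal of $w^k_t$. Thus
\begin{equation}
\supp\hat\pi^k_t\ \text{ is the set of endpoints of feasible trajectories } x^k_{1:t}.
\label{eq:ends}
\end{equation}
Summing \eqref{eq:w} over past states gives $\hat\pi^k_{t+1}=\hat\psi^k_t(y^k_t,a_t,\hat\pi^k_t)$, where
\[
\hat\psi^k_t(y^k_t,a_t,\hat\pi^k_t)(x')\ \propto\ \sum_x\hat\pi^k_t(x)\,q^k_t(y^k_t;x,a_t)\,p^k_t(x';x,a_t).
\]
The right side never vanishes identically along a history. At arguments where it does, $\hat\psi^k_t$ may be any distribution.

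A \textit{CIB state} is a triple $b_t=(c_t,\pi_t,\hat\pi_t)$, where $\pi_t=\prod_k\pi^k_t$ and $\hat\pi_t=\prod_k\hat\pi^k_t$ are product distributions of $X_t$.\footnote{The domain in \cite{OTT} also contains non-product distributions. No update produces them, so a solution of the dynamic program on that domain restricts to a solution on ours.}

\begin{definition}[CIB Strategy Profile and Update Rule]
A CIB strategy profile $\lambda$ specifies distributions $\lambda^k_t(x^k_t,b_t)\in\Delta(\mathcal A^k_t)$. A CIB update rule $\psi$ specifies distributions $\psi^k_t(y^k_t,a_t,b_t)\in\Delta(\mathcal X^k_{t+1})$.
\end{definition}

The rule $\psi$ attaches a CIB state $b_t$ to every common history. Both $\pi_1$ and $\hat\pi_1$ equal the law of $X_1$, and
\begin{equation}
b_{t+1}=\Big(c_{t+1},\ \prod_k\psi^k_t(y^k_t,a_t,b_t),\ \prod_k\hat\psi^k_t(y^k_t,a_t,\hat\pi^k_t)\Big).
\label{eq:b}
\end{equation}
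The pair $(\lambda,\psi)$ therefore induces the behavioral strategies
\begin{equation}
g^k_t(h^k_t):=\lambda^k_t(x^k_t,b_t).
\label{eq:g}
\end{equation}
For given $b_t$, $a_t$ and $y^k_t$, which we omit from the notation, put
\begin{equation}
\begin{aligned}
K^k_t(x,x')&:=\lambda^k_t(x,b_t)(a^k_t)\,q^k_t(y^k_t;x,a_t)\,p^k_t(x';x,a_t),\\
z^k_t&:=\sum_{x,x'}\pi^k_t(x)K^k_t(x,x').
\end{aligned}
\label{eq:K}
\end{equation}

\begin{definition}[Consistent Update Rule]
The rule $\psi$ is consistent with $\lambda$ if, for all $k$, $t$, $b_t$, $a_t$ and $y^k_t$,
\begin{align}
\psi^k_t(y^k_t,a_t,b_t)(x')&=\frac1{z^k_t}\sum_x\pi^k_t(x)K^k_t(x,x') &&\text{when } z^k_t>0,\label{eq:pos}\\
\supp\psi^k_t(y^k_t,a_t,b_t)&\subseteq\supp\hat\psi^k_t(y^k_t,a_t,\hat\pi^k_t) &&\text{when } z^k_t=0.\label{eq:zero}
\end{align}
\end{definition}

The next lemma extends $\pi^k_t$ from states to trajectories. Its identity \eqref{eq:key} holds whether or not $z^k_t$ is zero.

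\begin{lemma}[Bayes' Rule without Division]
\label{lm:lift}
Let $\psi$ be consistent with $\lambda$, and fix $k$. To each common history $h^c_t$ one can attach a distribution $\nu^k_t$ on feasible trajectories $x^k_{1:t}$, with last marginal $\pi^k_t$, so that along every common history
\begin{equation}
\nu^k_t(x^k_{1:t})\,K^k_t(x^k_t,x^k_{t+1})=z^k_t\,\nu^k_{t+1}(x^k_{1:t+1})\qquad\text{for all }x^k_{1:t+1}.
\label{eq:key}
\end{equation}
\end{lemma}
\begin{proof}
Given in the Appendix.
\end{proof}

\subsection{Sequential Decomposition}

We say that $(g,\mu)$ is \textit{associated} with $(\lambda,\psi)$ if $g$ is given by \eqref{eq:g}, the pair $(g,\mu)$ is consistent, and
\begin{equation}
\mu^n_t(h^n_t)(x_{1:t})=\mathbf 1\{x^n_{1:t}\text{ is the trajectory in }h^n_t\}\prod_{k\ne n}\nu^k_t(x^k_{1:t})
\label{eq:mu}
\end{equation}
for some distributions $\nu^k_t$ that depend only on $h^c_t$ and have last marginals $\pi^k_t$. These are the properties of the pair denoted $f(\lambda,\psi)$ in \cite[Lemma~2]{OTT}, and a CIB-PBE is defined there by asking that this pair be a PBE. Several pairs may have these properties, so we adopt the most demanding reading.

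\begin{definition}[CIB-PBE]
The pair $(\lambda,\psi)$ is a CIB-PBE if $\psi$ is consistent with $\lambda$, an associated pair $(g,\mu)$ exists, and every associated pair is a PBE.
\end{definition}

\begin{definition}[Stage Game]
\label{def:stage}
Let functions $V^n_{t+1}(x^n_{t+1},b_{t+1})$ be given. In the stage game at $b_t$, the payoff of agent $n$ with state $x^n_t$ and action $a^n_t$ is
\[
Q^n_t(x^n_t,b_t,a^n_t):=\mathbb E\big[\phi^n_t(c_t,X_t,A_t)+V^n_{t+1}(X^n_{t+1},B_{t+1})\big].
\]
Here $X^n_t=x^n_t$ and $A^n_t=a^n_t$. Independently for each $k\ne n$, the state $X^k_t$ is drawn from $\pi^k_t$ and the action $A^k_t$ from $\lambda^k_t(X^k_t,b_t)$. The system then moves by its kernels, and $B_{t+1}$ is given by \eqref{eq:b}.
\end{definition}

\begin{theorem}[Sequential Decomposition, {\cite[Theorem~1]{OTT}}]
\label{thm:main}
Let $\psi$ be consistent with $\lambda$. Suppose that $V^n_{T+1}=0$ for all $n$ and that, for all $n$, $t\le T$, $x^n_t$ and $b_t$,
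\begin{align}
\supp\lambda^n_t(x^n_t,b_t)&\subseteq\argmax_{a\in\mathcal A^n_t}Q^n_t(x^n_t,b_t,a),\label{eq:bne}\\
V^n_t(x^n_t,b_t)&=\sum_{a\in\mathcal A^n_t}\lambda^n_t(x^n_t,b_t)(a)\,Q^n_t(x^n_t,b_t,a).\label{eq:val}
\end{align}
Then $(\lambda,\psi)$ is a CIB-PBE, and $V^n_t(x^n_t,b_t)$ is the equilibrium continuation utility of agent $n$ at $h^n_t$.
\end{theorem}
\begin{proof}
Given in the Appendix.
\end{proof}

Condition \eqref{eq:bne} says that $\lambda_t$ is a Bayesian Nash equilibrium of each stage game. As in \cite{OTT}, it is imposed at every local state. This includes states with $\pi^n_t(x^n_t)=0$, in which an agent may find himself after deviating. Condition \eqref{eq:val} is the value update of \cite{OTT}.

\subsection{Discussion}

The table shows what becomes of each part of the original proof.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Part of the proof in \cite{OTT} & In this paper\\
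\hline
Lemma 1: signaling-free beliefs & Read off from the weights \eqref{eq:w}\\
Lemma 2: consistent beliefs & Lemma~\ref{lm:lift}, and \eqref{eq:product} with $s=t+1$\\
Lemma 3: conditional independence & The same formula \eqref{eq:product}\\
Lemma 4: closedness, through MDP theory & Not needed\\
Comparison of two value functions & The telescoping sum \eqref{eq:tel}\\
\hline
\end{tabular}
\end{center}

Compared with the method of \cite{VSA,Vasal}, the sum \eqref{eq:tel} replaces both the main induction and the separate induction that identifies the value functions. No continuation utility at a later history is ever introduced, so none has to be reconciled with the current belief.

\begin{remark}
The derivation of \eqref{eq:tel} uses neither \eqref{eq:bne} nor \eqref{eq:val}. We may therefore fix $\psi$ and $\lambda^{-n}$ and define $V^n_s:=\max_aQ^n_s$ recursively. Then \eqref{eq:tel} shows that a CIB strategy choosing maximizers is a best response at every history. Thus the closedness property \cite[Lemma~4]{OTT} is a by-product of the argument.
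\end{remark}

\begin{remark}
The admissible actions of an agent may depend on his local state, as \cite{OTT} also permits. One restricts $\lambda$, $\sigma$ and the maximum in \eqref{eq:bne} to admissible actions, and the proof is unchanged.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We derived the sequential decomposition theorem of \cite{OTT} from Bayes' rule for one subsystem, written without division. Multiplying this identity over the other agents gave the beliefs after any deviation, and a telescoping sum gave the utility of the deviation. The theorem is a verification result. Whether the dynamic program has a solution is a separate question, which we have not addressed.

\appendices
\section{}

\begin{proof}[Proof of Lemma~\ref{lm:lift}]
We drop the index $k$. Let $\nu_1:=\pi_1$. Given $\nu_t$ at $h^c_t$ and an extension $h^c_{t+1}$, let $M(x_{1:t+1})$ be the left side of \eqref{eq:key}. By \eqref{eq:w} and \eqref{eq:K}, $M$ vanishes outside the feasible trajectories. Its last marginal is $\sum_x\pi_t(x)K_t(x,\cdot)$, and its total mass is $z_t$.

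If $z_t>0$, let $\nu_{t+1}:=M/z_t$. Its last marginal is $\pi_{t+1}$ by \eqref{eq:pos}.

If $z_t=0$, then $M=0$, so \eqref{eq:key} holds for any $\nu_{t+1}$. By \eqref{eq:zero} and \eqref{eq:ends}, each $x\in\supp\pi_{t+1}$ is the endpoint of a feasible trajectory. Choose one such trajectory for each $x$ and give it mass $\pi_{t+1}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $g$ by \eqref{eq:g}, and define $\mu$ by \eqref{eq:mu} with the distributions of Lemma~\ref{lm:lift}. Fix $n$, a history $h^n_t$ and a behavioral strategy $\sigma$ of agent $n$. Since $\mathbb P^\sigma$ starts from feasible trajectories, it produces only possible histories.

\textit{Step 1: The product formula.}
Let $s\ge t$ and let $h^n_s$ extend $h^n_t$. We multiply the probabilities of the successive moves, group the factors by subsystem, and apply \eqref{eq:key} $s-t$ times for each $k\ne n$:
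\begin{align}
\mathbb P^\sigma(h^n_s,x^{-n}_{1:s})
&=R\prod_{k\ne n}\Big[\nu^k_t(x^k_{1:t})\prod_{r=t}^{s-1}K^k_r(x^k_r,x^k_{r+1})\Big]\nonumber\\
&=\Big[R\prod_{k\ne n}\prod_{r=t}^{s-1}z^k_r\Big]\prod_{k\ne n}\nu^k_s(x^k_{1:s}),
\label{eq:product}
\end{align}
where
\[
R:=\prod_{r=t}^{s-1}\sigma_r(h^n_r)(a^n_r)\,p^c_r(c_{r+1};c_r,a_r)\,q^n_r(y^n_r;x^n_r,a_r)\,p^n_r(x^n_{r+1};x^n_r,a_r).
\]
The bracket in the second line of \eqref{eq:product} is determined by $h^n_s$, and the factor after it is a probability distribution in $x^{-n}_{1:s}$. Hence
\begin{equation}
\mathbb P^\sigma(x_{1:s}\mid h^n_s)=\mu^n_s(h^n_s)(x_{1:s})\qquad\text{whenever }\mathbb P^\sigma(h^n_s)>0.
\label{eq:post}
\end{equation}

\textit{Step 2: Consistency.}
Take $s=t+1$ and a strategy $\sigma$ that plays $a^n_t$ surely at $h^n_t$. Then $\mathbb P^\sigma(h^n_{t+1},x^{-n}_{1:t+1})$ equals \eqref{eq:onestep} times $p^c_t(c_{t+1};c_t,a_t)$, and
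\[
\mathbb P^\sigma(h^n_{t+1})=p^c_t(c_{t+1};c_t,a_t)\,p^n_t(x^n_{t+1};x^n_t,a_t)\,\mathbb P(y_t,a_t\mid h^n_t,a^n_t).
\]
The first two factors are positive because $h^n_{t+1}$ is possible. So \eqref{eq:post} is exactly condition (i) of Definition~\ref{def:cons}. Condition (ii) holds because each $\nu^k_{t+1}$ is carried by feasible trajectories. Thus $(g,\mu)$ is associated with $(\lambda,\psi)$.

\textit{Step 3: Sequential rationality.}
Let $\sigma$ be arbitrary again. By \eqref{eq:post}, given $H^n_s$, the states $X^k_s$, $k\ne n$, are independent with laws $\pi^k_s$. The action $A^n_s$ is drawn from $\sigma_s(H^n_s)$, so conditioning on it as well does not change these laws. Given $(H^n_s,A^n_s)$, period $s$ is therefore distributed as in Definition~\ref{def:stage}, and
\[
\mathbb E^\sigma\big[\phi^n_s(C_s,X_s,A_s)+V^n_{s+1}(X^n_{s+1},B_{s+1})\bigm|H^n_s,A^n_s\big]=Q^n_s(X^n_s,B_s,A^n_s).
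\]
Subtract $V^n_s(X^n_s,B_s)$, take expectations, and sum over $s=t,\dots,T$. The value functions on the left telescope and $V^n_{T+1}=0$, so
\begin{equation}
U^n_t(\sigma\mid h^n_t)=V^n_t(x^n_t,b_t)+\sum_{s=t}^T\mathbb E^\sigma\big[Q^n_s(X^n_s,B_s,A^n_s)-V^n_s(X^n_s,B_s)\big].
\label{eq:tel}
\end{equation}
By \eqref{eq:bne} and \eqref{eq:val}, we have $Q^n_s\le V^n_s$ for every action, with equality on the support of $\lambda^n_s$. Every term of the sum is therefore nonpositive, and every term is zero when $\sigma=g^n$. This gives
\[
U^n_t(\sigma\mid h^n_t)\le V^n_t(x^n_t,b_t)=U^n_t(g^n\mid h^n_t),
\]
so $(g,\mu)$ is a PBE.

Finally, the kernels, the utilities from time $t$ on and the strategies $(\sigma,g^{-n})$ do not involve $X^{-n}_{1:t-1}$. Hence $U^n_t(\sigma\mid h^n_t)$ depends on the belief only through the law of $X^{-n}_t$, which is $\prod_{k\ne n}\pi^k_t$ for every associated pair. Every associated pair is thus sequentially rational, and it is consistent by definition. So $(\lambda,\psi)$ is a CIB-PBE.
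\end{proof}

\end{document}
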